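\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,stmaryrd,tikz,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\TL}{\mathsf{TL}}
\newcommand{\jw}{\mathsf{jw}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\qn}[1]{\llbracket #1\rrbracket}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
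\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\title[Cell modules over an arbitrary commutative ring]{Cell modules for the Temperley--Lieb algebra over an arbitrary commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all submodules of the cell modules of the Temperley--Lieb algebra, and of its two-coloured version, over an arbitrary commutative ring and for arbitrary parameters. Each cell module has a single basis, defined over the integer polynomial ring, in which every submodule over every ring is a direct sum of ideals. The same basis brings the Gram matrix to an explicit diagonal form over $\Z[\delta]$. We deduce the Jantzen filtrations for all ideals, a criterion for the existence of a Smith normal form, and a classification of integral forms.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

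The Temperley--Lieb algebras $\TL_n(\delta)$ first arose in statistical mechanics \cite{TL} and later in the construction of the Jones polynomial \cite{Jones}. They are defined over any commutative ring $R$ with a chosen element $\delta$, by generators $u_1,\dots,u_{n-1}$ and relations
\[
u_i^2=\delta u_i,\qquad u_iu_{i\pm1}u_i=u_i,\qquad u_iu_j=u_ju_i\quad(|i-j|\geq2).
\]
A two-coloured version, in which $\delta$ is replaced by $\delta_1$ for odd $i$ and by $\delta_2$ for even $i$, governs Soergel bimodules for dihedral groups \cite{Elias}. These algebras are cellular \cite{GL}, and much of their representation theory is carried by their cell modules $\Sc(n,m)$.

Over a field these modules are well understood. In characteristic zero they have at most two composition factors \cite{GW}. For $\delta=2$ they are the two-row Specht modules of the symmetric group, whose submodules were described by Kleshchev and Sheth \cite{KS} and independently by Reuter (see \cite{KN}). For general $\delta$, Spencer \cite{Spencer} found the composition factors. Martin, Sen\'ecal and Spencer \cite[Theorem~3.6]{MSS} then described the submodule lattice over any field, in terms of the up-admissible sets of \cite{STWZ}.

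Over other rings, attention has centred on the bilinear form. Its elementary divisors over $\Z$ for $\delta=2$ were computed by K\"unzer and Nebe \cite{KN}, and Jantzen filtrations over the localisations of $\Z[\delta]$ are studied in \cite[Section~4]{MSS}. Over the polynomial ring itself, Gram matrices of Specht modules for Hecke algebras need not be diagonalisable at all, although those of hooks are \cite{KM}. For $\Sc(n,0)$, a Smith normal form was conjectured by Miller and Stanton \cite{MSt} and is the subject of a recent preprint of Argunov \cite{Argunov}.

This paper removes the hypothesis that $R$ is a field from the theorem of \cite{MSS}, and allows two parameters. The diagram basis of $\Sc(n,m)$ is indexed by paths $t$ on the positive integers from $1$ to $m+1$. Let $X_t$ be the set of $e\geq 2$ such that the last multiple of $e$ visited by $t$ exceeds $m+1$, and let $\Psi_e$ be the $e$-th cyclotomic factor of the quantum numbers. We construct a basis $\{b_t\}$, independent of the ring and of the parameters, such that the submodules of $\Sc(n,m)$ over \emph{any} commutative ring $R$ are exactly the sums
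\[
\bigoplus_t J_t\,b_t,\qquad J_t\text{ ideals of }R\text{ with }\Big(\prod_{e\in X_t\setminus X_s}\Psi_e\Big)J_t\subseteq J_s\text{ for all }s,t.
\]
This is Theorem~\ref{main}. It follows from an exact description of the image of $\TL_n$ in $\End(\Sc(n,m))$, given in Theorem~\ref{basis}. Even over fields it adds to the known results: every submodule, in every mixed characteristic, is spanned by a subset of one fixed basis.

Theorem~\ref{basis} also shows that the Gram matrix of every cell module is equivalent over $\Z[\delta_1,\delta_2]$ to the diagonal matrix with entries $\prod_{e\in X_t}\Psi_e$. For $m=0$ this is the Smith form considered in \cite{MSt,Argunov}, and we claim no novelty for that case. For $m>0$ a Smith form need not exist, and we determine when it does over $\Z[\delta]$.

Several ideas in the proof come from earlier work. Sums of path idempotents that can be evaluated at a root of unity are due to Goodman and Wenzl \cite{GW}. Orme\~no Bast\'ias and Ryom-Hansen \cite{OR} expressed the $p$-Jones--Wenzl idempotents of \cite{BLS} as such sums. Reflections of paths in walls were used by de Boeck, Evseev, Lyle and Speyer \cite{BELS} to label bases of simple modules in a fixed mixed characteristic. Describing an order with an involution by a matrix of ideals is Plesken's method of graduated orders \cite{Plesken}. The proof of the main theorem assumes only the basic theory of cellular algebras and of the classical Jones--Wenzl idempotents.

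\medskip
Section~\ref{s:comb} treats quantum numbers and the combinatorics of paths. Section~\ref{s:tl} recalls the Temperley--Lieb category and its seminormal basis, and studies the denominators of sums of path idempotents. Section~\ref{s:sub} proves the main theorem, first locally and then globally. Section~\ref{s:jantzen} contains the applications to Jantzen filtrations, Gram matrices and integral forms.

\section{Quantum numbers and path combinatorics}\label{s:comb}

Throughout, $\A=\Z[\delta_1,\delta_2]$ and $K$ is its field of fractions. We write $\delta_c=\delta_1$ for odd $c$ and $\delta_c=\delta_2$ for even $c$. Every coefficient ring is a commutative $\A$-algebra. The ordinary theory is the case $\delta_1=\delta_2=\delta$.

\subsection{Factorisation of quantum numbers}

\begin{deff}
The \textbf{quantum numbers} $\qn{c}\in\A$ are given by $\qn0=0$, $\qn1=1$ and $\qn{c+1}=\delta_c\qn{c}-\qn{c-1}$. Put $\Psi_2=\delta_1$. For $e\geq3$ put $\Psi_e=g_e(\delta_1\delta_2)$, where $g_e$ is the monic integer polynomial with
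\[
g_e\big((q+q^{-1})^2\big)=q^{-\varphi(e)}\Phi_e(q^2)
\]
and $\Phi_e$ is the cyclotomic polynomial. For a finite set $Y$, write $\Psi_Y=\prod_{e\in Y}\Psi_e$.
\end{deff}

\begin{lem}\label{factor}
The $\Psi_e$ are pairwise non-associate primes of $\A$, and $\qn{c}=\prod_{e\mid c,\,e\geq2}\Psi_e$ for $c\geq1$.
\end{lem}
\begin{proof}
The $g_e$ are distinct, irreducible and non-zero at $0$. If $\alpha$ is a root of $g_e$, then $\A/(\Psi_e)\cong\Z[\alpha][\delta_1,\delta_2]/(\delta_1\delta_2-\alpha)$, which is a domain. Now write $\delta_1\delta_2=(q+q^{-1})^2$ in an extension of $K$. By induction, $\qn c$ equals $(q^c-q^{-c})/(q-q^{-1})$ for odd $c$, and $\delta_1/(q+q^{-1})$ times this for even $c$. The formula follows from $x^c-1=\prod_{e\mid c}\Phi_e(x)$.
\end{proof}

\begin{lem}\label{chain}
Let $\kk$ be a field and $V(\kk)=\{e\geq2:\Psi_e=0\text{ in }\kk\}$. If $V(\kk)$ is non-empty with least element $\ell$, then it equals $\{\ell\}$ in characteristic zero and $\{\ell,\ell p,\ell p^2,\dots\}$ in characteristic $p>0$. It is non-empty if $\kk$ is finite.
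\end{lem}
\begin{proof}
Choose $q\in\overline\kk$ with $(q+q^{-1})^2=\delta_1\delta_2$. The set of $e\geq1$ with $\Phi_e(q^2)=0$ is empty if $q^2$ has infinite order. If $q^2$ has order $o$, it is $\{o\}$ or $\{o,op,op^2,\dots\}$, according to the characteristic. Since $\delta_1=0$ forces $q^2=-1$, we obtain $V(\kk)$ from this set by discarding $1$ and possibly $2$.
\end{proof}

When $p>0$ and $V(\kk)\neq\varnothing$, we say that $\kk$ has \textbf{strictly mixed characteristic} $(\ell,p)$.

\subsection{Paths and walls}

A \textbf{path} of length $n$ is a sequence $t=(t_0,\dots,t_n)$ of positive integers with $t_0=1$ and $|t_i-t_{i-1}|=1$. We always put $t_{-1}=0$, and write $t'$ for $t$ with its last entry removed. Let $P(n,m)$ be the set of paths of length $n$ with $t_n=m+1$, ordered by $s\leq t$ if $s_i\leq t_i$ for all $i$. Its least element is $t^0=(1,2,1,2,\dots,1,2,3,\dots,m+1)$. We write $s\to_i t$ if $t_i=s_i+2$ and the paths agree elsewhere, so that a valley of $s$ becomes a peak of $t$.

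\begin{deff}
The multiples of $e\geq1$ are called \textbf{$e$-walls}. Let $\omega_e(t)$ be the last $e$-wall in the sequence $t_{-1},t_0,\dots,t_n$. Put
\[
X_t=\{e\geq2:\omega_e(t)>t_n\},\qquad d_t=\Psi_{X_t},\qquad N_t=\prod_{i:\ t_i<t_{i-1}}\frac{\qn{t_{i-1}}}{\qn{t_i}}.
\]
Two paths of the same length are \textbf{$e$-equivalent} if, at every time, they have the same most recent $e$-wall and are at the same distance from it.
\end{deff}

For $n\geq1$, the path $t^+=(1,2,t_0,\dots,t_n)\in P(n+2,m)$ satisfies $X_{t^+}=X_t$.

\begin{ex}\label{running}
For $t\in P(10,2)$, we have $2\in X_t$ exactly when the last step goes down, and an integer $e\geq4$ lies in $X_t$ exactly when $t$ reaches $e$. The $90$ paths are distributed as follows.
\[
\begin{array}{c|cccccccc}
X_t&\varnothing&4&4,5&4,5,6&2,4&2,4,5&2,4,5,6&2,4,5,6,7\\\hline
\text{paths}&16&18&7&1&21&19&7&1
\end{array}
\]
\end{ex}

\begin{lem}\label{det}
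We have $\prod_{t\in P(n,m)}N_t=\prod_{t\in P(n,m)}d_t$.
\end{lem}
\begin{proof}
By Lemma~\ref{factor} it suffices to compare the exponents of each $\Psi_e$. The exponent in $N_t$ is the number of down steps leaving an $e$-wall minus the number arriving at one. Cut $t$ at its visits to $e$-walls. A piece joining two different walls contributes $0$. A piece returning to its initial wall contributes $1$ if it lies below that wall and $-1$ if it lies above. The final piece contributes $1$ if $e\in X_t$, and $0$ otherwise. Reflecting every returning piece in its wall is an involution of $P(n,m)$, so the contributions of these pieces cancel in the sum over $t$.
\end{proof}

\subsection{States and $(\ell,p)$-digits}

Fix $\ell\geq2$ and a prime $p$. Put $e_0=1$ and $e_j=\ell p^{j-1}$ for $j\geq1$, and let $S_t=X_t\cap\{e_1,e_2,\dots\}$.

\begin{deff}
A \textbf{state} for $m\geq0$ is an eventually zero sequence of integers $(w_0,w_1,\dots)$ with $w_0=m+1$, $e_j\mid w_j$ and $|w_j-w_{j+1}|<e_{j+1}$. The associated set $S=\{e_j:w_j>m+1\}$ is called \textbf{admissible} for $m$, and we put
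\[
m(S)=\sum_{j\geq0}|w_j-w_{j+1}|-1.
\]
\end{deff}

In a state $|w_j-w_{j+1}|\leq e_{j+1}-e_j$, and therefore
\begin{equation}\label{close}
|w_j-w_k|<e_k\qquad\text{for }j\leq k.
\end{equation}
Taking $j=0$ shows that $m$ and $S$ determine the state, so $m(S)$ is well defined. It also shows that inclusion of admissible sets corresponds to termwise comparison of states. The empty set is admissible, with $m(\varnothing)=m$. For $t\in P(n,m)$, the sequence $(\omega_{e_j}(t))_j$ is a state, and its set is $S_t$. We write $\XX(n,m)=\{S_t:t\in P(n,m)\}$ and call $\lambda(t)=m(S_t)$ the \textbf{label} of $t$.

\begin{lem}\label{states}\leavevmode
\begin{enumerate}
\item The admissible sets for $m$ are closed under union, and $S\mapsto m(S)$ is injective on them.
\item For $S$ admissible, the number of $t\in P(n,m)$ with $S_t=S$ depends only on $n$ and $a=m(S)$. We denote it by $\nu(n,a)$.
\item For $n\equiv m\pmod 2$, the set $\XX(n,m)$ consists of the admissible $S$ with $m(S)\leq n$, except that $\varnothing$ is omitted when $\ell=2$ and $m=0<n$.
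\item For each $j\geq1$, paths that are $e_j$-equivalent have the same label.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The termwise maximum of two states is a state. The numbers $|w_j-w_{j+1}|/e_j$ are the digits of $m(S)+1$ in the mixed base $(e_j)$, so $m(S)$ determines them. If $w_j\neq w_{j+1}$, then $w_j-w_{j+1}$ has the sign of $w_0-w_{j+1}$, since $|w_0-w_j|<e_j$. Thus $m$ and $m(S)$ determine the $w_j$ by descending induction.

(2) Cut $(t_{-1},\dots,t_n)$ at its last visit to an $e_j$-wall, for every $j$. The $j$-th piece is a walk from $w_{j+1}$ to $w_j$ that meets no $e_{j+1}$-wall after its start. Conversely, any such walks with $n+1$ steps in total concatenate to a path with the given state. Indeed, the concatenation never returns to $0$ and ends at $m+1$, so it stays positive. By translation and reflection, the number of $j$-th pieces of a given length depends only on $|w_j-w_{j+1}|$, hence only on $m(S)$.

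(3) By (2), $\nu(n,a)$ counts the $t\in P(n,a)$ with $S_t=\varnothing$. If $P(n,a)$ is non-empty, then $t^0$ is such a path unless $\ell=2$ and $a=0<n$. In that case $2\in S_t$ for all $t$. Finally, $m(S)\equiv m\pmod2$ and $m(S)\geq m$, with equality only for $S=\varnothing$.

(4) Equivalent paths visit the same $e_j$-walls at the same times, so their states agree in positions $k\geq j$. After the last such visit the paths either coincide or are mirror images in $w_j$. The same then holds for their sequences $(w_0,\dots,w_j)$.
\end{proof}

\begin{rem}\label{dictionary}
Our admissible sets are the up-admissible sets of \cite{STWZ,MSS}, with the index $j$ renamed $e_{j+1}$. To see this, write $m+1=\sum m_je_j$ in digits. Let $\chi$ be the indicator function of a finite set $S'\subset\Z_{\geq0}$, and put $w_j=\chi(j-1)e_j+\sum_{i\geq j}m_ie_i$. Then
\[
w_j-w_{j+1}=(m_j+\chi(j-1))e_j-\chi(j)e_{j+1}.
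\]
This is a state unless $(\chi(j-1),\chi(j),m_j)$ equals $(0,1,0)$ or $(1,0,p-1)$ for some $j$, and these are the two configurations that up-admissibility forbids. The sum of the absolute values is $\sum_{j\notin S'}(m_j+2\chi(j-1))e_j-\sum_{j\in S'}m_je_j$, so $m(S)$ is the upward reflection of $m$ along $S'$.
\end{rem}

The next lemma realises an increase of admissible sets by a change in a single entry of a path.

\begin{lem}\label{raise}
Let $n\geq1$ and $S\in\XX(n,m)$, and let $T\supsetneq S$ be admissible. For all large $N\equiv n\pmod2$ there are paths $s\to_it$ in $P(N,m)$ with $S=S_s\subsetneq S_t\subseteq T$.
\end{lem}
\begin{proof}
Let $(w_k)\leq(z_k)$ be the states of $S$ and $T$, and let $j\geq1$ be least with $w_j\neq z_j$. Then $z_j=w_j+e_j$, and $c=w_{j-1}=z_{j-1}$ lies strictly between $w_j$ and $z_j$. Moreover $z_j\geq3$. Otherwise we would have $\ell=2$, $m=0$ and $S=\varnothing$, contrary to Lemma~\ref{states}(3).

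Choose a path in $P(n,m)$ with set $S$. At its last visit to an $e_{j-1}$-wall it is at height $c$, and it meets no $e_j$-wall from then on. Insert at that moment the excursion $c,c+1,\dots,z_j,\dots,c+1,c$, and call the result $t$. Let $s$ be obtained from $t$ by replacing the inserted peak $z_j$ by $z_j-2$.

Neither insertion changes the last $e_k$-wall for $k<j$. The only $e_j$-wall that the inserted part of $s$ can meet is $w_j$. If $k\geq j$ and $e_k\mid w_j$, then $w_k=w_j$ by \eqref{close}, so $S_s=S$. The inserted part of $t$ meets only the $e_j$-wall $z_j$, so
\[
S_t=S\cup\{e_k:k\geq j,\ e_k\mid z_j\}.
\]
This contains $e_j\notin S$. It lies in $T$, since $e_k\mid z_j$ gives $z_k=z_j$ by \eqref{close}. Passing repeatedly from $(s,t)$ to $(s^+,t^+)$ gives all larger lengths.
\end{proof}

\section{The Temperley--Lieb category}\label{s:tl}

\subsection{Diagrams and cell modules}

Let $\Hom(m,n)$ be the free $R$-module on the planar pairings of $m$ bottom sites and $n$ top sites. Shade the regions of a diagram alternately, leaving the leftmost one unshaded. Diagrams compose by stacking. A closed loop is replaced by $\delta_1$ if the region just outside it is unshaded, and by $\delta_2$ otherwise. We write $\otimes$ for juxtaposition, $*$ for reflection in a horizontal line, and $\cup$, $\cap$ for the cup and the cap. The Temperley--Lieb algebra is $\TL_n^R=\Hom(n,n)$.

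For $0\leq m\leq n$ with $m\equiv n\pmod 2$, the \textbf{cell module} $\Sc^R(n,m)$ is the quotient of $\Hom(m,n)$ by the diagrams with fewer than $m$ propagating lines. Its basis diagrams $D_t$ are indexed by $P(n,m)$: the site $i$ is the right end of a cup exactly when the $i$-th step of $t$ goes down. Drawing the product shows that
\begin{equation}\label{uD}
u_iD_s=D_t\qquad\text{if }s\to_it.
\end{equation}
The form $\ip{x,y}$ is the coefficient of $\id_m$ in $x^*y$. It is symmetric and satisfies $\ip{ux,y}=\ip{x,u^*y}$.

The diagram basis of $\TL_n^R$ is cellular. Over a field, let $\Lc(n,m)$ be the quotient of $\Sc(n,m)$ by the radical of the form. By \cite{GL}, the non-zero $\Lc(n,m)$ are absolutely simple and form a complete set of non-isomorphic simple modules.

\subsection{Jones--Wenzl idempotents and the seminormal basis}

Over $K$, the Jones--Wenzl idempotents are defined by $\jw_0=\id_0$, $\jw_1=\id_1$ and
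\begin{equation}\label{wenzl}
\jw_{m+1}=\jw_m\otimes\id_1-\frac{\qn m}{\qn{m+1}}(\jw_m\otimes\id_1)\,u_m\,(\jw_m\otimes\id_1).
\end{equation}
They are $*$-invariant, have identity coefficient $1$, and are killed by all caps and cups. Closing the last strand of $\jw_m$ on the right gives $\frac{\qn{m+1}}{\qn m}\jw_{m-1}$. See \cite{Elias} for the two-coloured case.

For $t\in P(n,m)$ define $f_t\in\Hom(m,n)$ recursively, starting from the empty diagram, by
\[
f_t=\begin{cases}(f_{t'}\otimes\id_1)\,\jw_m&\text{if the last step goes up},\\
(f_{t'}\otimes\id_1)(\jw_m\otimes\cup)&\text{if the last step goes down}.\end{cases}
\]
We also write $f_t$ for the image in $\Sc^K(n,m)$, and put $E_t=N_t^{-1}f_tf_t^*\in\TL_n^K$. All denominators here are products of the $\Psi_e$. The following facts are standard (compare \cite{GW,DGG}); we recall the proofs to fix the normalisation.

\begin{lem}\label{semi}\leavevmode
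\begin{enumerate}
\item For paths $s\neq t$ of the same length, $f_s^*f_t=0$ and $f_t^*f_t=N_t\jw_m$.
\item The $E_t$ are $*$-invariant orthogonal idempotents with sum $\id_n$, and $E_r\otimes\id_1=\sum_{t'=r}E_t$. The algebra $\TL_n^K$ acts faithfully on $\bigoplus_m\Sc^K(n,m)$.
\item If $t_{i-1}\neq t_{i+1}$ then $u_if_t=0$. If $s\to_it$ and $c=t_{i\pm1}$, then
\[
u_if_s=f_t+\frac{\qn{c-1}}{\qn c}f_s,\qquad u_if_t=\frac{\qn{c+1}}{\qn c}\,u_if_s.
\]
If $t_{i-1}=t_{i+1}=1$ then $u_if_t=\qn2f_t$.
\item In $\Sc^K(n,m)$ we have $D_t\in f_t+\sum_{s<t}Kf_s$.
\item The Gram matrix $G(n,m)=(\ip{D_s,D_t})$ has determinant $\prod_td_t$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows by induction from the partial trace formula, since there is no non-zero morphism between Jones--Wenzl idempotents of different sizes. The first sentence of (2) follows from (1) and \eqref{wenzl}. For faithfulness, note that $E_sxE_t$ vanishes if $s_n\neq t_n$, and is otherwise a multiple of $\ip{f_s,xf_t}f_sf_t^*$.

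In (3) we may take $i=n-1$. Two steps in the same direction lead to a cap or cup on a Jones--Wenzl idempotent. Otherwise let $r=(t_0,\dots,t_{n-2})$. Then $u_if_s=f_r\otimes\cup$, and \eqref{wenzl} gives $f_t=f_r\otimes\cup-\frac{\qn{c-1}}{\qn c}f_s$, where the last term is absent if $c=1$. The formulas follow.

For (4), we have $D_{t^0}=f_{t^0}$. Any other $t$ admits some $s\to_it$, and we apply $u_i$ to the expansion of $D_s$. For $r\leq s$, the paths occurring in $u_if_r$ are at most $t$. The path $t$ itself occurs only for $r=s$, with coefficient $1$. Finally, (5) follows from (1), (4) and Lemma~\ref{det}.
\end{proof}

\subsection{Integral idempotents}

Fix $e\geq2$ and let $B$ be the localisation of $\A$ at the prime $(\Psi_e)$. Thus $\qn c$ is a unit of $B$ unless $e\mid c$. For an $e$-equivalence class $\CC$, put $E_\CC=\sum_{t\in\CC}E_t$. The next result is a version of the evaluability results of \cite{GW}.

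\begin{prop}\label{integral}
Every $E_\CC$ lies in $\TL_n^B$.
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $Z_h$ be the sum, possibly empty, of the $E_t$ with $t_n=h$.

We first show that $Z_h\in\TL_n^B$ for every $e$-wall $h\leq n-1$. We may assume $Z_h\neq0$. The path $(1,2,\dots,h)$ is alone in its class and its idempotent is $\jw_{h-1}$, which is therefore defined over $B$ by induction. No path ending at $h$ has $e\in X_t$, so $G=G(n,h-1)$ is invertible over $B$ by Lemma~\ref{semi}(5). The element
\[
\sum_{s,t\in P(n,h-1)}(G^{-1})_{st}\,D_s\,\jw_{h-1}\,D_t^*\in\TL_n^B
\]
acts as the identity on $\Sc^K(n,h-1)$. It acts as zero on $\Sc^K(n,m)$ for $m>h-1$ because it has too few propagating lines, and for $m<h-1$ because $\jw_{h-1}$ kills cups. Hence it equals $Z_h$.

Now take a class $\CC$ of paths of length $n-1$, with last wall $w$ and final distance $r$ from $w$. By induction $\epsilon=E_\CC\otimes\id_1$ lies in $\TL_n^B$. It is a sum of class idempotents, and every class of length $n$ arises in such a sum. If $r=0$, it is a single class idempotent.

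Suppose $r\geq1$. Write $\epsilon=\epsilon^-+\epsilon^+$, where $\epsilon^\pm$ collects the paths with $|t_n-w|=r\pm1$. Each of these is zero or a class idempotent, except that for $r+1=e$ the idempotent $\epsilon^+$ splits further as $\epsilon Z_{w-e}+\epsilon Z_{w+e}$. Since $w\leq n-1$, we know that $\epsilon Z_{w-e}$ is defined over $B$. It therefore suffices to show that one of $\epsilon^\pm$ is defined over $B$.

If $r=1$, then $\epsilon^-=\epsilon Z_w$ and we are done. If $r\geq2$, then neither $t_{n-2}$ nor $t_{n-1}$ is a wall for $t'\in\CC$, and $|t_{n-2}-w|$ does not depend on $t$. So the extensions with $t_n=t_{n-2}$ make up one of $\epsilon^\pm$. Switching between a peak and a valley at time $n-1$ changes $|t_{n-1}-w|$, and so leaves the class $\CC$. Lemma~\ref{semi}(3) now gives
\[
y:=\epsilon u_{n-1}\epsilon=\sum_{t'\in\CC,\ t_n=t_{n-2}}\frac{\qn{t_{n-1}}}{\qn{t_n}}E_t .
\]
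The coefficients $\alpha$ occurring here are units of $B$. Hence the sum of these $E_t$, which equals $1-\prod_\alpha(1-y/\alpha)$, lies in $\TL_n^B$.
\end{proof}

\begin{lem}\label{divisible}
If $x\in\Sc^B(n,m)$ lies in the $K$-span of the $f_t$ with $e\in X_t$, then $\ip{x,y}\in\Psi_eB$ for all $y\in\Sc^B(n,m)$.
\end{lem}
\begin{proof}
We have $\ip{x,y}=\sum_\CC\ip{E_\CC x,E_\CC y}$. By Proposition~\ref{integral}, we may assume that $x$ and $y$ involve only paths of one class, with last wall $w>m+1$. All these paths have the same final segment from $w$ to $m+1$.

Write $x=\sum x_tf_t$ and put $x'=\sum x_tf_{t'}$. If the common last step goes up, then $x=x'\otimes\id_1$, and adding a strand sends distinct basis diagrams to distinct basis diagrams. If it goes down, then $x'$ is obtained from $x$ by bending the last top site to the bottom, which sends each basis diagram to a basis diagram or to zero. In both cases $x'$ is defined over $B$, and so is $y'$. By Lemma~\ref{semi}(1), $\ip{x,y}=(N_t/N_{t'})\ip{x',y'}$.

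Repeat this along the final segment. Its first step contributes $\qn w/\qn{w-1}\in\Psi_eB$. The other steps avoid walls and contribute units.
\end{proof}

\section{The submodule structure}\label{s:sub}

\subsection{The local structure}\label{ss:local}

Let $\kk$ be a field of strictly mixed characteristic $(\ell,p)$. Let $\OO$ be the localisation of $\A$ at the kernel of $\A\to\kk$, with maximal ideal $\mm$. By Lemma~\ref{chain}, $\Psi_e$ is a unit of $\OO$ unless $e$ is one of $e_1,e_2,\dots$. For $a\geq0$ put
\[
\epsilon_a=\sum_{\lambda(t)=a}E_t,
\]
where $t$ runs over the paths of length $n$ with any endpoint.

\begin{prop}\label{decomp}
The idempotents $\epsilon_a$ lie in $\TL_n^\OO$. The module $W=\Sc^\OO(n,m)$ is the orthogonal direct sum of the $\OO$-modules $W_S=\epsilon_{m(S)}W$ for $S\in\XX(n,m)$. Each $W_S$ has a basis
\[
y_t\in D_t+\sum_{s<t}\OO D_s\qquad(S_t=S),
\]
and the form on $W_S$ is $\Psi_S$ times a unimodular form.
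\end{prop}
\begin{proof}
For each $j\geq 1$, Lemma~\ref{states}(4) shows that $\epsilon_a$ is a sum of idempotents of $e_j$-classes. By Proposition~\ref{integral}, no $\Psi_{e_j}$ occurs in the reduced denominators of its coefficients. These denominators are therefore units of $\OO$.

By Lemma~\ref{states}(1), $W_S$ is the intersection of $W$ with the $K$-span of the $f_t$ with $S_t=S$. Put $y_t=\epsilon_{\lambda(t)}D_t\in W_{S_t}$. By Lemma~\ref{semi}(4) it has the stated triangular form, so the $y_t$ form a basis of $W$.

Lemma~\ref{divisible}, applied to each $e\in S$, shows that the form on $W_S$ is divisible by $\Psi_S$. By Lemma~\ref{semi}(5), the Gram determinant of $W$ is a unit times $\prod_t\Psi_{S_t}$. Hence each form is unimodular after this division.
\end{proof}

As a first consequence we recover the decomposition numbers of \cite{Spencer}.

\begin{prop}\label{diagonal}
The idempotent $\epsilon_a$ acts as the identity on $\Lc(n,a)$ and as zero on the other simple $\TL_n^\kk$-modules. The composition factors of $\Sc^\kk(n,m)$ are the $\Lc(n,m(S))$ for $S\in\XX(n,m)$, each occurring once. For such $S$ and $a=m(S)$, the map $\epsilon_a\TL_n^\OO\epsilon_a\to\End_\OO(W_S)$ is surjective.
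\end{prop}
\begin{proof}
Apply Proposition~\ref{decomp} to $\Sc(n,a)$. Over $\kk$ the radical of the form is the sum of the pieces with $S\neq\varnothing$. This gives the first statement, and shows that $\dim\Lc(n,a)=\nu(n,a)$.

The space $\epsilon_a\Sc^\kk(n,m)$ has dimension $\nu(n,a)$ if $a=m(S)$ for an admissible $S$, by Lemma~\ref{states}(2), and is zero otherwise. This gives the multiplicities. It also shows that $W_S\otimes\kk\cong\Lc(n,a)$ as a module for $\epsilon_a\TL_n^\kk\epsilon_a$. Since $\Lc(n,a)$ is absolutely simple, the last map is surjective after tensoring with $\kk$. It is then surjective by Nakayama's lemma.
\end{proof}

It remains to find how the algebra moves one piece into another.

\begin{prop}\label{local}
The image of $\TL_n^\OO$ in $\End_\OO(W)$ is
\[
\bigoplus_{S,T\in\XX(n,m)}\Psi_{S\setminus T}\Hom_\OO(W_S,W_T).
\]
\end{prop}
\begin{proof}
We may assume $n\geq1$. By Proposition~\ref{diagonal} the image contains $\bigoplus_S\End_\OO(W_S)$. It therefore equals $\bigoplus I_n(T,S)\Hom_\OO(W_S,W_T)$ for some ideals $I_n(T,S)$ of $\OO$. For any $x\in W_S$ and $y\in W_T$, both outside $\mm W$, we have
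\begin{equation}\label{ideal}
I_n(T,S)=\{c\in\OO:cy\in\TL_n^\OO x\}.
\end{equation}
These ideals have four properties.

(a) \emph{$I_n(U,T)\,I_n(T,S)\subseteq I_n(U,S)$.} This is immediate from \eqref{ideal}.

(b) \emph{$\Psi_TI_n(T,S)=\Psi_SI_n(S,T)$.} By Proposition~\ref{decomp}, both sides are generated by the elements $\ip{ux,y}=\ip{x,u^*y}$ with $u\in\TL_n^\OO$, $x\in W_S$ and $y\in W_T$.

(c) \emph{$I_{n+2}(T,S)\subseteq I_n(T,S)$.} The morphism $\iota=\cup\otimes\id_n$ sends $f_t$ to $f_{t^+}$, so it respects the decompositions of Proposition~\ref{decomp}. It has the left inverse $\pi=\id_1\otimes\cap\otimes\id_{n-1}$, so $\iota x$ and $\iota y$ are non-zero modulo $\mm$ when $x$ and $y$ are. If $c\,\iota y=u\,\iota x$ with $u\in\TL_{n+2}^\OO$, then $cy=(\pi u\iota)x$. Now use \eqref{ideal}.

(d) \emph{If $S\in\XX(n,m)$ and $U\supseteq S$ is admissible, then $U\in\XX(N,m)$ and $I_N(U,S)=\OO$ for all large $N\equiv n\pmod 2$.} By Lemma~\ref{raise}, property (a) and induction on $|U\setminus S|$, it suffices to show that $I_N(S_t,S_s)=\OO$ whenever $s\to_it$ in $P(N,m)$. We have $y_s\in f_s+\sum_{r<s}Kf_r$. As in the proof of Lemma~\ref{semi}(4), it follows that
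\[
\epsilon_{\lambda(t)}u_iy_s\in f_t+\sum_{r<t}Kf_r=D_t+\sum_{r<t}KD_r.
\]
This element of $I_N(S_t,S_s)W_{S_t}$ is non-zero modulo $\mm$, so the ideal is $\OO$.

Now let $S,T\in\XX(n,m)$. The set $U=S\cup T$ is admissible by Lemma~\ref{states}(1). For large $N$, (d) gives $I_N(U,S)=I_N(U,T)=\OO$, and then (b) gives $I_N(T,U)=\Psi_{S\setminus T}\OO$. By (a) and (c), $\Psi_{S\setminus T}\in I_n(T,S)$.

Conversely, if $c\in I_n(T,S)$, then $\Psi_S$ divides $\Psi_Tc$ by (b). The $\Psi_{e_j}$ are non-associate primes of $\OO$, so $\Psi_{S\setminus T}$ divides $c$.
\end{proof}

\subsection{A universal basis}

The bases $\{y_t\}$ depend on $(\ell,p)$, but they are all triangular for the same order on paths. This is what allows us to pass from the local rings to $\A$.

\begin{theo}\label{basis}
The module $\Sc^\A(n,m)$ has a basis $b_t\in D_t+\sum_{s<t}\A D_s$, indexed by $t\in P(n,m)$, with the following properties.
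\begin{enumerate}
\item There is a second basis $\{b_t^\vee\}$ with $\ip{b_t^\vee,b_t}=d_t$ and $\ip{b_s^\vee,b_t}=0$ for $s\neq t$.
\item Let $\theta_{st}$ be the endomorphism sending $b_t$ to $b_s$ and the other $b_r$ to zero. Then the image of $\TL_n^\A$ in $\End_\A(\Sc^\A(n,m))$ is
\[
\bigoplus_{s,t}\A\,\Psi_{X_t\setminus X_s}\,\theta_{st}.
\]
\end{enumerate}
\end{theo}
\begin{proof}
Write $M=\Sc^\A(n,m)$. Every maximal ideal of $\A$ has a finite residue field, so Section~\ref{ss:local} applies to it by Lemma~\ref{chain}. Put
\[
M_t=\Big\{x\in\sum_{s\leq t}\A D_s:\ip{x,D_r}\in d_t\A\text{ for all }r\Big\}.
\]
This is the kernel of a linear map to $(\A/d_t\A)^{P(n,m)}$, so its formation commutes with localisation. At any maximal ideal, $d_t$ is a unit times $\Psi_{S_t}$, so the localisation of $M_t$ contains $y_t$. Hence the map $M_t\to\A$ taking the coefficient of $D_t$ is surjective at every maximal ideal, and is therefore surjective. Choose any $b_t\in M_t$ mapping to $1$.

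The matrix $(\ip{D_r,b_t}/d_t)_{r,t}$ has entries in $\A$, and its determinant is $1$ by Lemma~\ref{semi}(5). Applying its inverse to the $D_r$ gives the basis $\{b_s^\vee\}$ of (1).

By (1), the dual lattice $M^\#=\{x\in\Sc^K(n,m):\ip{x,M}\subseteq\A\}$ has basis $\{d_t^{-1}b_t\}$. Let $\Gamma$ be the algebra of endomorphisms of $M$ that also preserve $M^\#$. An element $\sum c_{st}\theta_{st}$ lies in $\Gamma$ exactly when $d_t\mid c_{st}d_s$ for all $s,t$. So $\Gamma$ is the algebra displayed in (2).

The image of $\TL_n^\A$ lies in $\Gamma$, since $\ip{ux,y}=\ip{x,u^*y}$. At a maximal ideal, $M^\#$ becomes $\bigoplus_S\Psi_S^{-1}W_S$ by Proposition~\ref{decomp}, so $\Gamma$ becomes $\bigoplus\Psi_{S\setminus T}\Hom_\OO(W_S,W_T)$. By Proposition~\ref{local}, the inclusion is an equality at every maximal ideal. It is therefore an equality.
\end{proof}

\begin{ex}
The set $P(4,0)$ consists of $s=(1,2,1,2,1)$ and $t=(1,2,3,2,1)$, with $X_s=\{2\}$ and $X_t=\{2,3\}$. We can take $b_s=D_s$ and $b_t=D_t-\delta_2D_s$. With $\Psi_3=\delta_1\delta_2-1$, the generators act by
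\[
u_1,u_3\mapsto\begin{pmatrix}\delta_1&-\Psi_3\\0&0\end{pmatrix},\qquad u_2\mapsto\begin{pmatrix}\delta_2&0\\1&0\end{pmatrix}.
\]
\end{ex}

\begin{rem}
We do not have a closed formula for $b_t$, but there is a canonical choice. First, $s\leq t$ implies $X_s\subseteq X_t$. Indeed, suppose that $w=\omega_e(s)>m+1$. At the last visit of $s$ to $w$, the path $t$ is at height at least $w$, and afterwards it stays above $w-e$, so $\omega_e(t)=w$. Thus $M_t$ has basis $\{(d_t/d_s)b_s:s\leq t\}$. Dividing with remainder, from the top down, gives a unique $b_t$ such that, for each $s<t$, no monomial in the coefficient of $D_s$ is divisible by the leading monomial of $d_t/d_s$.
\end{rem}

\subsection{Submodules}

We keep the notation $b_t$ for the images of the basis vectors over any ring.

\begin{theo}\label{main}
Let $R$ be any commutative ring and $\delta_1,\delta_2\in R$. The map $(J_t)\mapsto\bigoplus_tJ_tb_t$ is a lattice isomorphism from the families of ideals $(J_t)_{t\in P(n,m)}$ of $R$ satisfying
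\begin{equation}\label{condition}
\Psi_{X_t\setminus X_s}\,J_t\subseteq J_s\qquad\text{for all }s,t\in P(n,m)
\end{equation}
to the $\TL_n^R$-submodules of $\Sc^R(n,m)$.
\end{theo}
\begin{proof}
Since $\TL_n^R=R\otimes_\A\TL_n^\A$, Theorem~\ref{basis}(2) shows that the image of $\TL_n^R$ is the $R$-span of the operators $\Psi_{X_t\setminus X_s}\theta_{st}$. These include the projections $\theta_{tt}$, so every submodule has the form $\bigoplus J_tb_t$. Stability under the remaining operators is condition \eqref{condition}.
\end{proof}

\begin{cor}\label{fields}
Let $\kk$ be any field and put $S_t=X_t\cap V(\kk)$. The submodules of $\Sc^\kk(n,m)$ are the spans of $\{b_t:S_t\in\mathcal U\}$, where $\mathcal U$ runs over the upward closed subsets of the poset $(\{S_t:t\in P(n,m)\},\subseteq)$. In strictly mixed characteristic, the subquotient with basis $\{b_t:S_t=S\}$ is $\Lc(n,m(S))$.
\end{cor}
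\begin{proof}
The element $\Psi_{X_t\setminus X_s}$ is non-zero in $\kk$ exactly when $S_t\subseteq S_s$, which gives the first statement. For the second, consider the span in $\Sc^\kk(n,m)$ of the image of $\{x\in W:\ip{x,W}\subseteq\Psi_S\OO\}$. By Theorem~\ref{basis}(1) it has basis $\{b_t:S_t\supseteq S\}$. By Proposition~\ref{decomp} it equals $\bigoplus_{T\supseteq S}W_T\otimes\kk$, so by Proposition~\ref{diagonal} its composition factors are the $\Lc(n,m(T))$ with $T\supseteq S$. The claim follows by descending induction on $S$.
\end{proof}

For $\delta_1=\delta_2$, Lemma~\ref{states}(3) and Remark~\ref{dictionary} identify this poset with that of \cite[Theorem~3.6]{MSS}. The empty set has to be dropped when $\delta=0$ and $m=0<n$, because then $\Lc(n,0)=0$.

\begin{ex}\label{diamond}
We return to $\Sc(10,2)$ and Example~\ref{running}. Over $\mathbb F_3$ with $\delta=0$ we have $V(\kk)=\{2,6,18,\dots\}$. The sets $\varnothing$, $\{2\}$, $\{6\}$, $\{2,6\}$ occur $41$, $40$, $1$, $8$ times respectively, and the Alperin diagram is
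\[
\begin{tikzpicture}[xscale=1.6,yscale=0.9]
\node (a) at (0,0) {$\Lc(10,2)$};
\node (b) at (-1,-1) {$\Lc(10,4)$};
\node (c) at (1,-1) {$\Lc(10,10)$};
\node (d) at (0,-2) {$\Lc(10,8)$};
\draw (a)--(b)--(d) (a)--(c)--(d);
\end{tikzpicture}
\]
Over $\Z/4\Z$ with $\delta=2$ we have $\Psi_2=\Psi_4=2$, while $\Psi_5,\Psi_6,\Psi_7$ are units. A submodule is then given by ideals $J\subseteq J'\subseteq J''$ with $2J''\subseteq J'$ and $2J'\subseteq J$, attached to $16$, $26$ and $48$ basis vectors respectively. There are exactly eight submodules.
\end{ex}

\section{Jantzen filtrations and integral forms}\label{s:jantzen}

\subsection{Jantzen filtrations}

For an ideal $I$ of $R$ and $M=\Sc^R(n,m)$, put $M(I)=\{x\in M:\ip{x,M}\subseteq I\}$, following \cite[Section~4]{MSS}.

\begin{cor}
For every ring $R$ and every ideal $I$,
\[
M(I)=\bigoplus_t\,\{c\in R:cd_t\in I\}\,b_t.
\]
If $R$ is local with residue field $\kk$, then the image of $M(I)$ in $\Sc^\kk(n,m)$ has basis $\{b_t:d_t\in I\}$.
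\end{cor}
\begin{proof}
Pair with the basis $\{b_t^\vee\}$ of Theorem~\ref{basis}(1).
\end{proof}

\subsection{Gram matrices of cell modules}

Two matrices are equivalent if they differ by invertible matrices on the left and on the right. A Smith normal form is an equivalent diagonal matrix in which each entry divides the next.

\begin{theo}\label{smith}
Over every ring, $G(n,m)$ is equivalent to $\diag(d_t)_{t\in P(n,m)}$. It has a Smith normal form over $\Z[\delta]$ if and only if $\Sc^\kk(n,m)$ is uniserial for every field $\kk$ and every $\delta\in\kk$.
\end{theo}
\begin{proof}
The first statement is Theorem~\ref{basis}(1). Now let $R=\Z[\delta]$. In this ring no two of the $\Psi_e$ have a common irreducible factor.

Suppose that a Smith form exists, and let $\mm$ be a maximal ideal. The cokernel of $G(n,m)$ over $R_\mm$ is $\bigoplus_tR_\mm/(\Psi_{S_t})$. Its non-zero summands have local endomorphism rings. By the Krull--Schmidt--Azumaya theorem they agree with those given by the Smith form, so the $S_t$ form a chain. By Corollary~\ref{fields}, the cell module is uniserial over every extension of $R/\mm$. For all other fields $|V(\kk)|\leq1$, and the same conclusion holds.

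Conversely, suppose that the module is always uniserial. If $\Psi_e$ and $\Psi_f$ lie in a common maximal ideal, then by Corollary~\ref{fields} one of the implications $e\in X_t\Rightarrow f\in X_t$ and $f\in X_t\Rightarrow e\in X_t$ holds for all $t$. Hence $\Psi_{X_s\setminus X_t}$ and $\Psi_{X_t\setminus X_s}$ generate the unit ideal for any $s,t$. It follows that $\diag(d_s,d_t)$ is equivalent to $\diag(\Psi_{X_s\cap X_t},\Psi_{X_s\cup X_t})$.

Replacing two incomparable sets by their intersection and union preserves these implications and increases $\sum_t|X_t|^2$. After finitely many such replacements the sets form a chain, which gives a Smith form.
\end{proof}

For $m=0$ we have $X_t=\{2,3,\dots,\max_it_i\}$, so the diagonal form is already a Smith form; compare \cite{MSt,Argunov}. By Example~\ref{diamond}, $G(10,2)$ is diagonalisable over $\Z[\delta]$ but has no Smith normal form.

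\begin{rem}
Take $R=\Z[v^{\pm1}]$, $\delta_1=1+v$ and $\delta_2=1+v^{-1}$. The Hecke algebra with $(T_i-v)(T_i+1)=0$ maps onto $\TL_n^R$ by $T_i\mapsto v-u_i$ for odd $i$ and $T_i\mapsto v-vu_i$ for even $i$. Over $\Q(v)$, the module $\Sc(m+2k,m)$ becomes the Specht module of the partition $(m+k,k)$. Both the cell module and the Dipper--James Specht module are generated by a vector in the unique line on which $T_1,T_3,\dots,T_{2k-1}$ act by $-1$. They are therefore isomorphic over $R$, and their invariant forms are proportional. So the Gram matrices of all two-row Specht modules are diagonalisable over $\Z[v^{\pm1}]$ in the sense of \cite{KM}.
\end{rem}

\subsection{Integral forms}

Let $R$ be $\Z[\delta]$, or $\Z$ with $\delta=2$, and let $F$ be its field of fractions. An \textbf{$R$-form} is a $\TL_n^R$-submodule of $\Sc^F(n,m)$ that spans it over $F$ and is finitely generated and projective over $R$. For $R=\Z$ these are the $\Z\mathfrak S_n$-lattices in a rational two-row Specht module.

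\begin{cor}\leavevmode
\begin{enumerate}
\item There are exactly $2^\rho$ isomorphism classes of $\Z[\delta]$-forms, where $\rho$ is the number of monic irreducible polynomials dividing some but not all of the $d_t$.
\item There are exactly $\prod_pc_p$ isomorphism classes of $\Z$-forms. Here $c_p$ is the number of functions $\mu:\XX(n,m)\to\Z$, up to an additive constant, that satisfy $\mu(T)\leq\mu(S)+|S\setminus T|$ for all $S,T$, with $\XX(n,m)$ taken for $\ell=p$.
\end{enumerate}
\end{cor}
\begin{proof}
As in Theorem~\ref{main}, the forms are the sums $\bigoplus J_tb_t$ in which the $J_t$ are invertible fractional ideals satisfying \eqref{condition}. Since $R$ is factorial, the $J_t$ are principal. No $\Psi_e$ vanishes in $F$, so $\Sc^F(n,m)$ is absolutely simple and two forms are isomorphic only if they are proportional. We may therefore count the valuations of the $J_t$ one prime at a time, up to an additive constant.

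In $\Z[\delta]$ the $\Psi_e$ are squarefree and have no common factors. At a prime $\psi$, condition \eqref{condition} says that the valuation is constant on the $t$ with $\psi\mid d_t$ and constant on the other $t$. If both kinds occur, it also says that the second value exceeds the first by $0$ or $1$. This proves (1).

For $\delta=2$ we have $\Psi_e=\Phi_e(1)$, which is $p$ if $e$ is a power of the prime $p$ and $1$ otherwise. This proves (2).
\end{proof}

For $m=n-2\geq1$, only the highest path has $X_t\neq\varnothing$, and its set consists of the divisors $e\geq2$ of $n$. Part (2) then gives one lattice for each divisor of $n$, which is a theorem of Plesken and Craig (see \cite{DH}). For $\Sc(10,2)$, Example~\ref{running} gives $2^7$ forms over $\Z[\delta]$ and $4\cdot2\cdot2=16$ forms over $\Z$.

\end{document}
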